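\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uv}{\underline v}
\newcommand{\ov}{\overline v}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Discontinuous nonlocal conservation laws on arbitrary time horizons\\[4pt]
\large Existence, Uniqueness, Blow-up and Singular Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

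\begin{document}
\maketitle

\begin{abstract}
We consider a nonlocal traffic model whose velocity is multiplied by a measurable function $v(x)$ lying between two positive constants. Keimer and Pflug proved that it is well posed in $L^\infty$ for small times. We show that the density can blow up in finite time, even for the linear velocity, the constant kernel and a $v$ with finitely many values. Nevertheless, for every $v$, every bounded monotone kernel and every initial density not exceeding the jam density, a weak solution exists in $C([0,\infty);L^1_\loc)$. It is unique without an entropy condition, and its flux satisfies a maximum principle. It stays bounded on finite time intervals if the mass is finite or the kernel is absolutely continuous. For concave fluxes we also determine the local limit for every such $v$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
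\begin{equation}\label{eq:main}
q_t+\big(v(x)V(W)\,q\big)_x=0,\qquad W(t,x)=\int_0^\infty\gamma(z)q(t,x+z)\dd z,\qquad q(0,\cdot)=q_0 .
\end{equation}
The \textbf{discontinuous} factor $v$ is measurable and lies between two positive constants. The \textbf{velocity} $V$ and the \textbf{kernel} $\gamma$ are nonincreasing, as is usual for traffic flow.

For constant $v$, a maximum principle for $q$ yields global solutions \cite{BG,CDKP}. That principle is lost where $v$ decreases. A single jump of $v$ is treated in \cite{CC,CCV}, and $v\in BV$ with $C^2$ kernels and integrable $BV$ data in \cite{AV}. For measurable $v$, the main theorem of Keimer and Pflug \cite[Thm.~3.1]{KP} gives a unique bounded solution on a \emph{small} time horizon, and needs no monotonicity. For traffic flow they extend the solution to all times in two cases \cite[Thm.~3.3]{KP}: if $v$ is nondecreasing, or if $q_0\in L^1$ \emph{and} $\gamma$ is Lipschitz on $(0,\infty)$. To our knowledge these are the best global results for measurable $v$. They do not cover the constant kernel at a bottleneck, even for finite mass.

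We settle the global problem for all initial densities that do not exceed the jam density.
\begin{itemize}
\item Global existence in $L^\infty$ is \textbf{false}, already for $V(s)=1-s$, $\gamma=\mathbf 1_{(0,1)}$ and $0\le q_0\le1$ (Theorem~\ref{th:blow}).
\item Global existence and uniqueness in $C([0,\infty);L^1_\loc)$ are \textbf{true}, with no further condition on $v$, $V$, $\gamma$ or the mass. This is our main result (Theorem~\ref{th:main}).
\item \textbf{Either one} of the two hypotheses $q_0\in L^1$ and $\gamma$ Lipschitz already prevents blow-up, and absolute continuity of $\gamma$ is enough (Theorem~\ref{th:bounded}).
\end{itemize}
Thus solutions continue uniquely through the blow-up. The monotone structure is used throughout. For general $BV$ kernels, Colombo, Crippa and Spinolo \cite{CCS} show that different regularizations can select different continuations after blow-up.

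We work with the primitive of $q$, which solves a nonlocal Hamilton--Jacobi equation. For constant $v$, Keimer and Pflug \cite{KPhj} used this equation and its monotonicity to pass to the local limit. Our penalization arguments are those of viscosity theory \cite{Barles}. The difficulties here are that $v$ is only measurable and that the primitive need not remain Lipschitz.

\subsection{Outline}
Section~\ref{sec:comp} proves a comparison principle for primitives, one of which is Lipschitz. Section~\ref{sec:bounded} treats bounded solutions and their blow-up. Section~\ref{sec:global} shows that no singular measure can form and removes the Lipschitz condition from the comparison principle, which gives the main theorem. Section~\ref{sec:limit} is devoted to the singular limit, and Section~\ref{sec:concl} lists what remains open.

\subsubsection*{Relation to local conservation laws}
The first open problem in \cite{KP} is the limit of \eqref{eq:main} as $\gamma$ concentrates at the origin. It is known for constant $v$ \cite{KPhj}. For discontinuous $v$ it was explored numerically in \cite{CCV}. The paper \cite{KPsing} treats a different model, in which $vq$ is averaged, with exponential kernels and $v$ of finite variation. Theorem~\ref{th:limit} solves the problem, in the sense of weak convergence, for every measurable $v$ and every kernel as above, provided $f(s)=sV(s)$ is concave. The limit solves $q_t+(vf(q))_x=0$ if $v$ is continuous almost everywhere, but not in general.

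\subsection{Basic definitions}

\begin{ass}[Data]\label{as:data}
Throughout the paper:
\begin{itemize}
\item $v$ is measurable with $0<\uv\le v\le\ov<\infty$, and we put $K=\ov/\uv$;
\item $V\in W^{1,\infty}_\loc(\R)$ is nonincreasing;
\item $\gamma:(0,\infty)\to[0,\infty)$ is nonincreasing, $\gamma_0:=\gamma(0+)<\infty$ and $\int\gamma=1$;
\item $q_0\in L^\infty(\R)$ is nonnegative.
\end{itemize}
\end{ass}

This is \cite[Asm.~3]{KP}, with the kernel oriented downstream and normalized by rescaling the argument of $V$. The next assumption is imposed only where stated. Its second part holds whenever $q_0\le R$.

\begin{ass}[Jam density]\label{as:jam}
There is $R>0$ with $V>0$ on $[0,R)$ and $V(R)=0$, and $W(0,\cdot)\le R$.
\end{ass}

\begin{defi}[Weak solution]\label{def:weak}
A weak solution on $[0,T]$ is a measurable $q\ge0$ with
\[
\sup_{t\in[0,T],\,x\in\R}\ \int_x^{x+1}q(t,y)\dd y<\infty
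\]
such that $t\mapsto q(t,\cdot)$ is continuous in the sense of distributions, $q(0,\cdot)=q_0$, and \eqref{eq:main} holds in distributions. Its \textbf{flux} is $F=vV(W)q$. We write $F_0$ for the flux of $q_0$, and $F_-=\essinf F_0$, $F_+=\esssup F_0$.
\end{defi}

The term $W$ is bounded because $\sum_{j\ge0}\gamma(j+)\le1+\gamma_0$. Let $\mu=-D\gamma/\gamma_0$, a probability measure on $(0,\infty)$ with mean $1/\gamma_0$, and define
\begin{equation}\label{eq:P}
Pg(x)=\int g(x+z)\dd\mu(z),\qquad \cW[g]=\gamma_0(Pg-g).
\end{equation}
By Fubini's theorem, $W=\cW[Q]$ for any spatial primitive $Q$ of $q$.

Following \cite{KP}, we use the bi-Lipschitz coordinate $y=\cZ(x)=\int_0^x1/v$, in which $\partial_y=v\partial_x$. \textbf{Characteristics} are solutions of $\frac{\mathrm d}{\mathrm dt}\cZ(X)=V(W(t,X))$. We take the following result from \cite[Thm.~3.1 and its proof]{KP}.

\begin{theo}[Small time horizon; Keimer--Pflug]\label{th:KP}
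There is $T>0$, depending only on $\uv,\ov,V,\gamma$ and an upper bound for $\|q_0\|_\infty$, such that \eqref{eq:main} has exactly one distributional solution in $C([0,T];L^1_\loc(\R))\cap L^\infty((0,T)\times\R)$. It is the push-forward of $q_0$ along the characteristics.
\end{theo}

We call it the \textbf{bounded solution} and denote its maximal time of existence by $T_*$. If $T_*<\infty$, then $\|q(t)\|_\infty\to\infty$ as $t\uparrow T_*$.

\section{Comparison principle for the primitive}\label{sec:comp}

Fix a primitive $Q_0$ of $q_0$. We study the equation
\begin{equation}\label{eq:HJ}
Q_t+v(x)V(\cW[Q])\,Q_x=0 .
\end{equation}

\begin{defi}[Sub- and supersolutions]
A function $Q$ on $J\times\R$, where $J$ is an interval, is \textbf{admissible} if it is continuous, belongs to $W^{1,1}_\loc$, is nondecreasing in $x$, and has bounded increments $Q(t,x+1)-Q(t,x)$. It is a subsolution (supersolution) in a set $O$ if the left side of \eqref{eq:HJ} is $\le0$ ($\ge0$) a.e.\ in $O$. When we say ``on $[0,T]$'', we mean $O=[0,T]\times\R$ and also require $Q-Q(0,\cdot)$ to be bounded.
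\end{defi}

For admissible $Q$, the function $\cW[Q]$ is bounded and continuous.

\begin{lem}[The primitive of a weak solution]
For every weak solution $q$ on $[0,T]$ there is a solution $Q$ of \eqref{eq:HJ} on $[0,T]$ with $Q_x=q$, $Q_t=-F$ and $Q(0,\cdot)=Q_0$.
\end{lem}

\begin{proof}
Take $\theta\in C_c^\infty(\R)$ with integral one. Let $Q(t,\cdot)$ be the primitive of $q(t,\cdot)$ with $\int\theta Q(t)=\int\theta Q_0-\int_0^t\!\int\theta F$. The distribution $Q_t+F$ is independent of $x$ and has zero $\theta$-average, so it vanishes. The functions $Q(t,\cdot)$ are continuous, monotone and weakly continuous in $t$. Hence $Q$ is jointly continuous. Finally, $\int_x^{x+1}(Q(t)-Q_0)=-\int_0^t\int_x^{x+1}F$ is bounded, and so are the unit increments. Thus $Q-Q_0$ is bounded.
\end{proof}

The next lemma replaces the evaluation of \eqref{eq:HJ} at a maximum point, where neither $v$ nor the derivatives need be defined.

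\begin{lem}[Touching points]\label{le:touch}
Let $Q$ be a subsolution and $\tilde Q$ a supersolution in a neighbourhood $O$ of $(t_0,x_0)$ relative to $\{t\le t_0\}$. Let $\phi\in C^1$, and suppose that $Q-\tilde Q-\phi$ attains its maximum over $O$ at $(t_0,x_0)$. Let $w,\tilde w\in[0,w_{\max}]$ be the values of $\cW[Q],\cW[\tilde Q]$ there, and put $C=\ov\|V\|_{W^{1,\infty}(-1,w_{\max}+1)}$. Then the following hold at $(t_0,x_0)$.
\begin{enumerate}
\item[(a)] If $w<\tilde w$, then $\phi_t\le C|\phi_x|$.
\item[(b)] If $Q$ or $\tilde Q$ is $\Lambda$-Lipschitz in $x$ on $O$, then $\phi_t\le C|\phi_x|+C\Lambda(w-\tilde w)^+$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in\R$ put $x_c(s)=\cZ^{-1}(\cZ(x_0)-cs)$, so that $|x_c(s)-x_{\tilde c}(s)|\le\ov|c-\tilde c|s$. Suppose that $V(\cW[Q])\ge c$ and $V(\cW[\tilde Q])\le\tilde c$ near $(t_0,x_0)$. Since $Q_y,\tilde Q_y\ge0$, we have $Q_t+cQ_y\le0\le\tilde Q_t+\tilde c\tilde Q_y$ a.e.\ there. By mollification and continuity, these inequalities give monotonicity along \emph{every} line of the respective slope. So for small $s>0$,
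\begin{equation}\label{eq:lines}
Q(t_0-s,x_c(s))\ge Q(t_0,x_0),\qquad \tilde Q(t_0-s,x_{\tilde c}(s))\le\tilde Q(t_0,x_0).
\end{equation}
Put $D=Q-\tilde Q$. Along any curve with $|x(s)-x_0|\le Cs$, maximality gives
\begin{equation}\label{eq:maxi}
D(t_0-s,x(s))-D(t_0,x_0)\le-s\phi_t+Cs|\phi_x|+o(s).
\end{equation}
For (a), take $c=\tilde c=V(\frac{w+\tilde w}2)$ and $x(s)=x_c(s)$. By \eqref{eq:lines} the left side of \eqref{eq:maxi} is nonnegative.

For (b), we may assume $w\ge\tilde w$. Take $c=V(w+\delta)$ and $\tilde c=V(\tilde w-\delta)$ with $0<\delta<1$. In \eqref{eq:lines}, move the Lipschitz function onto the curve of the other function. The left side of \eqref{eq:maxi} is then at least $-C\Lambda(w-\tilde w+2\delta)s$. Divide by $s$, let $s\to0$, and then let $\delta\to0$.
\end{proof}

\begin{prop}[Weak--strong comparison]\label{pr:ws}
Let $Q$ be a subsolution and $\tilde Q$ a supersolution on $[0,T]$, one of which is uniformly Lipschitz in $x$. Then $Q-\tilde Q\le\sup_x(Q-\tilde Q)(0,x)$.
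\end{prop}

\begin{proof}
Assume the right side is finite. Then $D=Q-\tilde Q$ is bounded above, so $D-at-\eps\sqrt{1+x^2}$ attains its maximum for $a,\eps>0$. At a maximum point, $D(t,x+z)-D(t,x)\le\eps z$ for all $z>0$, and therefore $w-\tilde w=\cW[D]\le\eps$. If $t>0$, Lemma~\ref{le:touch}(b) gives $a\le C(1+\Lambda)\eps$. For small $\eps$ the maximum is thus at $t=0$. Let $\eps\to0$ and then $a\to0$.
\end{proof}

In particular, every weak solution agrees with the bounded solution before $T_*$.

\section{Analysis of bounded solutions}\label{sec:bounded}

\subsection{Maximum principles}

Equation \eqref{eq:HJ} is not invariant under translations in space, but it is invariant under translations in time. As for local Hamilton--Jacobi equations, this controls $Q_t$.

\begin{prop}[Maximum principle for the flux]\label{pr:flux}
The bounded solution satisfies $F_-\le F\le F_+$ a.e.\ on $(0,T_*)\times\R$. Under Assumption~\ref{as:jam} it also satisfies $W\le R$.
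\end{prop}

\begin{proof}
The function $Q_0-tF_+$ is a subsolution and $Q_0-tF_-$ is a supersolution. Proposition~\ref{pr:ws} gives
\begin{equation}\label{eq:h}
Q_0-hF_+\le Q(h,\cdot)\le Q_0-hF_- .
\end{equation}
Comparing $Q(h+\cdot,\cdot)$ with $Q$ now gives $hF_-\le Q(t,x)-Q(t+h,x)\le hF_+$, which is the first claim.

Under Assumption~\ref{as:jam} we have $F\ge F_-\ge0$. The Lipschitz function $W$ then satisfies $W_t=\gamma_0(F-PF)\le\gamma_0F\le0$ a.e.\ on $\{W>R\}$. So $(W-R)^+$ remains zero.
\end{proof}

Let $\mu_s$ be the singular part of $\mu$ with respect to Lebesgue measure.

\begin{theo}[Global bounded solutions]\label{th:bounded}
Each of the following conditions implies $T_*=\infty$.
\begin{enumerate}
\item[(i)] $V>0$ on $[0,\infty)$.
\item[(ii)] $K\mu_s(\R)<1$. This holds for every $v$ if $\gamma$ is absolutely continuous on $(0,\infty)$.
\item[(iii)] $V(0)\ne0$ and $\int_x^{x+1}q_0\to0$ as $|x|\to\infty$. The latter holds if $q_0\in L^1(\R)$.
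\end{enumerate}
In case (ii), $\|q(t)\|_\infty\le C(1+t)$, and the bound is uniform in time if $q_0\in L^1(\R)$ or Assumption~\ref{as:jam} holds.
\end{theo}

\begin{proof}
By Proposition~\ref{pr:flux}, $|Q-Q_0|\le t\|F_0\|_\infty$, and hence $W\le\|q_0\|_\infty+2\gamma_0t\|F_0\|_\infty$. Since $\rho:=vq$ equals $F/V(W)$, this proves (i).

In the coordinate $y$ we have $\rho_t+(b\rho)_y=0$, where $b=V(W)$ is Lipschitz on $[0,T]\times\R$ for $T<T_*$. Its flow is bi-Lipschitz and preserves null sets, and $\dot\rho=-b_y\rho$ along almost every characteristic. Since $W_x=\gamma_0(Pq-q)$ and $V$ is nonincreasing,
\begin{equation}\label{eq:decr}
\dot\rho\le0\quad\text{at almost every time at which }\rho\ge vPq .
\end{equation}

(ii) Write $\mu=\mu_1+\mu_2$ with nonnegative measures such that $\theta:=K\mu_1(\R)<1$ and $\mu_2\le A\mathbf 1_{(0,A)}\dd z$ for some $A$. For $T<T_*$ let $S=\|\rho\|_{L^\infty((0,T)\times\R)}$ and $m=\sup_{t\le T,x}\int_x^{x+A}q$. Then $vPq\le\theta S+\ov Am$, so \eqref{eq:decr} gives
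\[
S\le\max\{\|vq_0\|_\infty,\ \ov Am/(1-\theta)\}.
\]
We always have $m\le A\|q_0\|_\infty+2T\|F_0\|_\infty$ and $m\le\|q_0\|_{L^1}$. Under Assumption~\ref{as:jam}, the inequality $W\le R$ bounds $m$ independently of $T$.

(iii) Suppose that $T_*<\infty$. Then $W$ is bounded on $[0,T_*)\times\R$, so the speed of characteristics is bounded by some $c$. It follows that $\int_x^{x+1}q(t)$, and hence $W(t,x)$, tend to zero as $|x|\to\infty$, uniformly in $t<T_*$. Because $V(0)\ne0$ and $F$ is bounded, there are $r,\rho_1$ with $\rho\le\rho_1$ for $|x|\ge r$.

Choose $\lambda>0$ with $K\int\e^{-\lambda z}\dd\mu\le\frac12$. Let $\pi$ be the projection of $\R$ onto $[-r,r]$. The weight $\omega=\e^{\lambda(\pi(x)-ct)}$ is nonincreasing along characteristics. For $T<T_*$ put $S=\|\omega\rho\|_{L^\infty((0,T)\times\R)}$ and $C_1=K\e^{\lambda r}\rho_1$. Then
\[
\omega\rho\le C_1\quad\text{for }|x|\ge r,\qquad \omega\,vPq\le K\omega P\rho\le\tfrac12S+C_1\quad\text{for }|x|<r .
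\]
By \eqref{eq:decr}, $\omega\rho$ does not increase along a characteristic while it exceeds $\frac12S+C_1$. Thus $S\le\max\{\e^{\lambda r}\|vq_0\|_\infty,2C_1\}$ for all $T<T_*$, a contradiction.
\end{proof}

\subsection{Blow-up in finite time}

Some condition is needed in Theorem~\ref{th:bounded}. The idea of the following example is that a vehicle exactly one look-ahead distance behind another one copies the density of its leader. If it then enters a slow stretch, its density is multiplied, and the next vehicle copies the result.

\begin{theo}[Blow-up]\label{th:blow}
Let $V(s)=1-s$ and $\gamma=\mathbf 1_{(0,1)}$. There are $q_0:\R\to\{0,1\}$ and a measurable $v$ with finitely many values, all in $(0,1]$, such that $T_*\le1$.
\end{theo}

\begin{proof}
\textbf{The data.} Let $\beta:\mathbb Z\to\mathbb Z$ be $14$-periodic with $\beta(0)=0$, $\beta(1)=-6$ and $\beta(j)=j-14$ for $2\le j\le13$. All congruences below are modulo $14$. We have $\beta\le0$, and $\beta(j+1)-\beta(j)$ equals $-6$ for $j\equiv0,1$ and $1$ otherwise. For $k,n\ge0$ put
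\[
t_n=1-4^{-n},\qquad d_{k,n}=2^{\beta(n-k)-6(k+1)-2n},\qquad x_k(t_n)=-k-d_{k,n},
\]
and let $x_k$ be affine on each $[t_n,t_{n+1}]$. Since $d_{k,n+1}/d_{k,n}\in\{2^{-8},2^{-1}\}$, each $x_k$ is strictly increasing on $[0,1)$. For $k\ge1$, the ratio $d_{k-1,n}/d_{k,n}$ equals $1$ if $n-k\equiv0,1$ and $2^7$ otherwise. Hence
\begin{equation}\label{eq:sync}
x_{k-1}\le x_k+1<-k+1,\qquad\text{and}\qquad x_{k-1}=x_k+1\ \text{ on }[t_n,t_{n+1}]\ \text{ if }n\equiv k .
\end{equation}
On $(x_k(t_n),x_k(t_{n+1}))$ let $v$ have the value
\[
v_{k,n}=64^k\dot x_k=\tfrac43\,2^{\beta(n-k)-6}\big(1-d_{k,n+1}/d_{k,n}\big),
\]
and let $v=1$ elsewhere. The number $v_{k,n}\in(0,1)$ depends only on $n-k$ modulo $14$, and
\begin{equation}\label{eq:64}
v_{k,n}=64\,v_{k-1,n}\qquad\text{if }n\equiv k .
\end{equation}
For $k\ge0$, \emph{platoon} $k$ is the interval of length $1-64^{-(k+1)}$ with right endpoint $x_k(0)$. It lies in $[-k-1,-k)$, and $v=1$ on it. Let $q_0$ be the indicator function of the union of all platoons.

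Suppose that $T_*>1$. By Proposition~\ref{pr:flux}, $W\le1$, so no characteristic moves to the left.

\textbf{The front of platoon $k$ follows $x_k$.} Assume this for all $j<k$, so that platoon $j$ lies in $[-j-1,x_j(t)]$ at time $t$. Let $\hat W$ be the contribution of the platoons $j<k$ to $W$. It is Lipschitz in $x$, and it equals $W$ at the front of platoon $k$. For $k\ge1$, by \eqref{eq:sync}, the interval $[x_k,x_k+1]$ contains all of platoon $k-1$ and nothing of the platoons $j<k-1$. Hence $\hat W(t,x_k(t))=1-64^{-k}$, which is also true for $k=0$. So $x_k$ and the front both solve $\frac{\mathrm d}{\mathrm dt}\cZ(X)=1-\hat W(t,X)$, and they coincide.

\textbf{The spacing behind a front.} For small $m>0$ let $X_k(t,m)$ be the characteristic starting at $x_k(0)-m$. The mass between it and $x_k(t)$ is $m$. Put
\[
\delta_k(t,m)=\cZ(x_k(t))-\cZ(X_k(t,m)),\qquad \sigma_k(t)=\limsup_{m\downarrow0}\delta_k(t,m)/m .
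\]
Then $\delta_k(0,m)=m$ and
\begin{equation}\label{eq:delta}
\partial_t\delta_k=W(t,X_k)-W(t,x_k)=m-\int_{X_k+1}^{x_k+1}q\dd x\le m .
\end{equation}
In particular $\sigma_k(t)\le\sigma_k(s)+t-s$ for $s\le t$. We claim that
\begin{equation}\label{eq:claim}
\sigma_k(t_{n+1})\le4^{-(n+1)}\qquad\text{whenever }k>n\ge-1\text{ and }k\equiv n .
\end{equation}
This holds for $n=-1$. Let $n\ge0$ and assume it for smaller $n$. Put $S=2\cdot4^{-n}$. The claim for $(k-1,n-1)$ and \eqref{eq:delta} give
\begin{equation}\label{eq:leader}
\delta_{k-1}(t,m')\le Sm'\qquad\text{for all }t\in[t_n,t_{n+1}]\text{ and all small }m' .
\end{equation}
Moreover $\sigma_k(t_n)\le2\cdot4^{13-n}$. For $n\ge13$ this follows from the claim for $(k,n-14)$, and otherwise from $\sigma_k\le2$.

Fix $s\in(t_n,t_{n+1})$. Let $t\in[s,t_{n+1}]$, and let $m$ be small, depending on $s$. Since $\delta_k\le2m$, we have $v=v_{k,n}$ on $(X_k,x_k)$ and $v=v_{k-1,n}$ on $(X_k+1,x_k+1)$. By \eqref{eq:sync} and \eqref{eq:64}, the second interval ends at $x_{k-1}(t)$ and has length $64\delta_k$ in the coordinate $y$. By \eqref{eq:leader} it contains mass at least $64\delta_k/S$. Therefore
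\[
\partial_t\delta_k\le m-64\,\delta_k/S\qquad\text{on }[s,t_{n+1}].
\]
Integrate, divide by $m$, let $m\to0$, and then let $s\downarrow t_n$. As $64(t_{n+1}-t_n)/S=24$, we obtain
\[
\sigma_k(t_{n+1})\le\frac S{64}+\e^{-24}\sigma_k(t_n)\le\Big(\frac1{32}+2^{27}\e^{-24}\Big)4^{-n}\le4^{-(n+1)},
\]
because $2^{27}\e^{-24}<0.01$. This proves \eqref{eq:claim}.

Since $v\le1$, we have $m\le\|q\|_{L^\infty((0,1)\times\R)}\,\delta_k(t,m)$. So all $\sigma_k$ have a common positive lower bound, which contradicts \eqref{eq:claim}.
\end{proof}

\section{Existence, uniqueness and stability for all times}\label{sec:global}

In this section Assumption~\ref{as:jam} holds. We fix $M\ge\|q_0\|_\infty$, let $L$ be the Lipschitz constant of $V$ on $[0,R]$, and put $\kappa=\ov LM$.

\subsection{A barrier and jammed sets}

Define
\[
H(t,\cdot)=\e^{-\lambda}\sum_{n\ge0}\frac{\lambda^n}{n!}\Big(P^nQ_0-\frac{nR}{\gamma_0}\Big),\qquad\lambda=\kappa\gamma_0t .
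\]
Then $H(0,\cdot)=Q_0$, $0\le H_x\le M$, $0\le\cW[H]\le R$ and $H_t=-\kappa(R-\cW[H])$. Since $V(s)\le L(R-s)$ on $[0,R]$, the function $H$ is a Lipschitz subsolution. The time-independent function $Q_0$ is a Lipschitz supersolution. By Proposition~\ref{pr:ws}, every weak solution satisfies
\begin{equation}\label{eq:sandwich}
H\le Q\le Q_0 .
\end{equation}

Call a Borel set $G\subset\R$ a \textbf{forward set} if $G+\supp\mu\subset G$. The next lemma shows that a solution which is jammed on a forward set equals $H$ there, whatever $v$ is. It is analogous to the least action principle for sandpiles \cite{FLP}.

\begin{lem}[Jammed forward sets]\label{le:jam}
Let $U:\R\to\R$ be nondecreasing with bounded unit increments. If $\cW[U]=R$ and $U\le Q_0$ on a forward set $G$, then $U\le H(t,\cdot)$ on $G$ for every $t\ge0$.
\end{lem}

\begin{proof}
By induction, $U+nR/\gamma_0=P^nU\le P^nQ_0$ on $G$. Average over $n$ with the weights $\e^{-\lambda}\lambda^n/n!$.
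\end{proof}

\subsection{Compactness and absence of concentration}

Call a weak solution on $[0,\infty)$, or its primitive, \textbf{regular} if $W\le R$ and $0\le F\le\ov MV(0)$. By weak continuity, a regular solution satisfies
\begin{equation}\label{eq:reg}
V(W(t,\cdot))\,q(t,\cdot)\le KMV(0)\qquad\text{a.e.\ on }\R,\ \text{ for every }t .
\end{equation}

\begin{prop}[Compactness]\label{pr:compact}
Let $Q^n$ be regular solutions for data $(v^n,Q^n_0)$ with the same $\uv,\ov,M$. Suppose that $Q_0^n\to Q_0$ locally uniformly and $1/v^n\to1/v$ weakly-$*$ in $L^\infty$. Then a subsequence of $Q^n$ converges locally uniformly to a regular solution $Q$ for $(v,Q_0)$, and $\cW[Q^n]\to\cW[Q]$ locally uniformly.
\end{prop}

\begin{proof}
The $Q^n$ are monotone in $x$ and uniformly Lipschitz in $t$. Their unit increments are uniformly bounded on bounded time intervals. By Helly's theorem, a subsequence converges for every $t$ at all continuity points of a right-continuous limit $Q(t,\cdot)$. The barriers converge too, so \eqref{eq:sandwich} holds for $Q$.

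Fix $t$. Put $U=Q(t,\cdot)$ and $w=\cW[U]$, and let $\nu$ be the singular part of the measure $DU$, including its atoms. The main task is to show that $\nu=0$.

By dominated convergence, $w^n:=\cW[Q^n](t,\cdot)\to w$ a.e. The function $w$ is right-continuous and locally $BV$, with values in $[0,R]$. Let $\Psi(s)=\int_0^sV$, which is strictly increasing on $[0,R]$. By \eqref{eq:reg},
\begin{equation}\label{eq:osl}
\partial_x\Psi(w^n)=\gamma_0V(w^n)(Pq^n-q^n)\ge-C_1
\end{equation}
with $C_1$ independent of $n$. So $\Psi(w)+C_1x$ is nondecreasing.

\textbf{Step 1: $w=R$ on $\supp\nu$.} Let $w(x)<R$. Choose $a<x<b$ with $w^n(b)\to w(b)$ and $\Psi(w(b))+C_1(b-a)<\Psi(R)$. By \eqref{eq:osl}, the $w^n$ stay uniformly below $R$ on $(a,b)$ for large $n$. By \eqref{eq:reg}, $U$ is Lipschitz on $(a,b)$.

\textbf{Step 2: $\nu\le P\nu$,} where $P\nu(A)=\int\nu(A+z)\dd\mu(z)$. For $0<\delta<R$, the function $\min\{w,R-\delta\}$ is a nondecreasing Lipschitz function of $\Psi(w)$. So its derivative is bounded below and has a nonnegative singular part. By the coarea formula, these derivatives converge to $Dw$ locally in total variation as $\delta\to0$. Thus the singular part of $Dw=\gamma_0(P(DU)-DU)$ is nonnegative. As $P$ preserves absolute continuity, $\nu\le P\nu$.

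\textbf{Step 3: an invariant majorant.} The measure $\zeta=P\nu-\nu\ge0$ is finite, since $\zeta([a,b))\le\int\nu([b,b+z))\dd\mu(z)$ is bounded independently of $a,b$. The measures $P^k\nu$ are uniformly bounded on unit intervals and increase to
\[
\nu_\infty=\nu+\sum_{k\ge0}P^k\zeta,\qquad P\nu_\infty=\nu_\infty .
\]
The Choquet--Deny theorem \cite{CD} states that a bounded continuous function $g$ with $Pg=g$ is invariant under translation by every point of $\supp\mu$. Applied to mollifications of $\nu_\infty$, it shows that $\nu_\infty$ is invariant under the closed group generated by $\supp\mu$. If this group is $\R$, then $\nu_\infty$ is a multiple of Lebesgue measure, and the singular measure $\nu\le\nu_\infty$ vanishes.

\textbf{Step 4: the lattice case.} Otherwise the group is $h\mathbb Z$ with $h>0$. The set
\[
G=\{x:\ w(x+jh)=R\text{ for all }j\in\N_0\}
\]
is a forward set. By Lemma~\ref{le:jam} and \eqref{eq:sandwich}, $U=H(t,\cdot)$ on $G$. Since $U\ge H(t,\cdot)$ everywhere, $U$ has no jump at points of $G$. So for a Lebesgue null Borel set $A\subset G$ we have $DU(A)\le|U(A)|=|H(t,A)|=0$. This proves $\nu(G)=0$.

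Fix $a\in\R$ and partition $[a,a+h)$ into Borel sets $B_j$, $j\ge0$. Points of $G$ belong to $B_0$. Any other point $x$ belongs to $B_j$ for the first $j$ with $w(x+jh)<R$. Then $\nu(B_j+jh)=0$ by Step 1. A random walk with positive steps visits each site at most once, so $\sum_k\mu^{*k}(\{ih\})\le1$ for all $i\ge0$. Consequently
\[
\nu_\infty(B_j)=\nu_\infty(B_j+jh)=\sum_{k\ge0}P^k\zeta(B_j+jh)\le\zeta(B_j+h\N_0).
\]
Summing over $j$ gives $\nu_\infty([a,a+h))\le\zeta([a,\infty))$. The left side does not depend on $a$, and the right side tends to zero as $a\to\infty$. Hence $\nu=0$ again.

\textbf{Step 5: passage to the limit.} Every $Q(t,\cdot)$ is now locally absolutely continuous, and $Q$ is Lipschitz in $t$. By monotonicity, $Q^n\to Q$ locally uniformly. The same follows for $\cW[Q^n]$. We can therefore pass to the limit in distributions in
\[
\partial_t(Q^n/v^n)+V(\cW[Q^n])\,Q^n_x=0 .
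\]
So $Q$ solves \eqref{eq:HJ}, and $Q_x$ is a regular weak solution.
\end{proof}

\subsection{Well-posedness of solutions}

\begin{prop}[Comparison without a Lipschitz bound]\label{pr:comp}
Let $Q$ be a regular solution with datum $Q_0$. If $U$ is a subsolution on $[0,T]$ with $U(0,\cdot)\le Q_0$, then $U\le Q$. If $U$ is a supersolution on $[0,T]$ with $U(0,\cdot)\ge Q_0$, then $U\ge Q$.
\end{prop}

\begin{proof}
Put $D=U-Q$ in the first case and $D=Q-U$ in the second. Proposition~\ref{pr:ws} gives $U\le Q_0$ and $U\ge H$, respectively. Suppose that $D>0$ somewhere. Choose $a>0$ with $m:=\sup(D-at)\in(0,\infty)$, and a maximizing sequence $(t_n,x_n)$ with $t_n\to t_*$.

Put $Q^n=Q(\cdot,\cdot+x_n)-Q_0(x_n)$ and $D^n=D(\cdot,\cdot+x_n)$, and translate the data and $H$ in the same way. By Proposition~\ref{pr:compact} we may assume that $Q^n$, its data and its barriers converge locally uniformly to $Q^\infty$, $Q_0^\infty$ and $H^\infty$.

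Let $G$ be the set of all $x$ for which, along some subsequence, there are $(s_n,y_n)\to(t_*,x)$ with $D^n(s_n,y_n)-as_n\to m$. This set is closed and contains $0$. With $d=m+at_*>0$, we have on $G$
\begin{equation}\label{eq:onG}
Q^\infty(t_*,\cdot)+d\le Q^\infty_0,\qquad\text{respectively}\qquad Q^\infty(t_*,\cdot)\ge H^\infty(t_*,\cdot)+d .
\end{equation}
In particular $t_*>0$. We show that $G$ is a jammed forward set.

Fix $x\in G$ and points $(s_n,y_n)$ as above. Choose $\eps_n\downarrow0$ with $D^n(s_n,y_n)-as_n>m-\eps_n^2$, and put
\[
\phi_n(t,y)=at+\eps_n\Big(\sqrt{1+(y-y_n)^2}-1+(t-s_n)^2\Big).
\]
The function $D^n-\phi_n$ attains its maximum at some $(s_n',y_n')$. There the bracket is at most $\eps_n$. Hence $(s_n',y_n')\to(t_*,x)$, and at these points
\[
D^n-as_n'\to m,\qquad\partial_t\phi_n\to a,\qquad|\partial_y\phi_n|\le\eps_n,\qquad\cW[D^n]\le\eps_n .
\]
Since $a>0$, Lemma~\ref{le:touch}(a) forces $\cW[D^n](s_n',y_n')\ge0$ for large $n$. Thus the integrals
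\[
\int\big(m+as_n'-D^n(s_n',y_n'+z)\big)\dd\mu(z)
\]
tend to zero. The integrands are nonnegative, so a subsequence of them tends to zero $\mu$-a.e. As $G$ is closed, $x+\supp\mu\subset G$.

If $\cW[Q^\infty](t_*,x)<R$, then by \eqref{eq:reg} the $Q^n$ are uniformly Lipschitz near $(t_*,x)$ for large $n$. Lemma~\ref{le:touch}(b) would then give $a\le0$. So $\cW[Q^\infty](t_*,\cdot)=R$ on the forward set $G$.

In the first case, Lemma~\ref{le:jam} and \eqref{eq:onG} give $Q^\infty(t_*,\cdot)+d\le H^\infty(t_*,\cdot)$ on $G$, contrary to \eqref{eq:sandwich}. In the second, Lemma~\ref{le:jam} and \eqref{eq:sandwich} give $Q^\infty(t_*,\cdot)\le H^\infty(t_*,\cdot)$ on $G$, contrary to \eqref{eq:onG}.
\end{proof}

\begin{theo}[Existence, uniqueness and stability on every time horizon]\label{th:main}
Under Assumptions~\ref{as:data} and~\ref{as:jam}, problem \eqref{eq:main} has a weak solution
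\[
q\in C\big([0,\infty);L^1_\loc(\R)\big),
\]
and on every $[0,T]$ it is the only weak solution in the sense of Definition~\ref{def:weak}. Moreover:
\begin{enumerate}
\item[(a)] $0\le W\le R$ everywhere, and $F_-\le F\le F_+$ a.e.
\item[(b)] If $\tilde Q$ belongs to another such datum and the same $v$, then $Q-\tilde Q\le\sup(Q_0-\tilde Q_0)$.
\item[(c)] If such data $(v^n,Q_0^n)$ converge to $(v,Q_0)$ as in Proposition~\ref{pr:compact}, then $Q^n\to Q$ locally uniformly.
\end{enumerate}
\end{theo}

\begin{proof}
\textbf{Existence and uniqueness.} The data $q_0\mathbf 1_{[-n,n]}$ satisfy Assumption~\ref{as:jam}. By Theorem~\ref{th:bounded}(iii) and Proposition~\ref{pr:flux}, their bounded solutions are global and regular. Proposition~\ref{pr:compact} yields a regular solution $Q$ with datum $Q_0$. Proposition~\ref{pr:comp} gives uniqueness and (b). Uniqueness and Proposition~\ref{pr:compact} give (c). For (a), note that \eqref{eq:h} holds by Proposition~\ref{pr:ws}, and apply Proposition~\ref{pr:comp} to $Q(h+\cdot,\cdot)+hF_\pm$.

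\textbf{Strong continuity.} We regard all functions as functions of $y=\cZ(x)$, so that $Q_y=\rho=vq$. Let $Y^n(t,y)$ be the characteristic flows of the approximating solutions. They satisfy $|Y^n_t|\le V(0)$. The characteristics from $y_1<y_2$ enclose a mass $m\le\ov M(y_2-y_1)$. By \eqref{eq:P}, the value of $W$ on the left one exceeds that on the right one by at most $\gamma_0m$. Their distance therefore grows at a rate of at most $\kappa\gamma_0(y_2-y_1)$.

A subsequence of $Y^n$ thus converges locally uniformly to a locally Lipschitz $Y$, nondecreasing in $y$, with $Q(t,Y(t,y))=Q_0(y)$. For $s<t$ and $a<b$,
\[
Y_y(t,\cdot)-Y_y(s,\cdot)\le\kappa\gamma_0(t-s),\qquad\Big|\int_a^b\big(Y_y(t,y)-Y_y(s,y)\big)\dd y\Big|\le2V(0)(t-s).
\]
Together these show that $t\mapsto Y_y(t,\cdot)$ is continuous in $L^1_\loc$. Since $Q(t,\cdot)$ is absolutely continuous and $Y$ is monotone, the chain rule and a change of variables give, for continuous $g$,
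\[
\int_{Y(t,a)}^{Y(t,b)}|\rho(t,y)-g(y)|\dd y=\int_a^b\big|\rho(0,y)-g(Y(t,y))Y_y(t,y)\big|\dd y .
\]
The right side is continuous in $t$. Taking $[a,b]$ large and $g$ close to $\rho(t_0,\cdot)$ in $L^1_\loc$ proves continuity at any $t_0$.
\end{proof}

If $V$ is positive and has no jam density, then Theorem~\ref{th:bounded}(i) and Proposition~\ref{pr:ws} give a unique global solution for every $q_0$.

\section{The singular limit}\label{sec:limit}

Let Assumption~\ref{as:jam} hold with $q_0\le R$, and let $f(s)=sV(s)$ be concave on $[0,R]$. Fix a maximum point $s_*$ of $f$ on $[0,R]$, and put
\[
f_*=f(s_*),\qquad v_*(x)=\lim_{r\downarrow0}\essinf_{(x-r,x+r)}v .
\]
Let $Q^\eta$ be the primitive of the solution with kernel $\gamma_\eta=\eta^{-1}\gamma(\cdot/\eta)$, and let $\cW_\eta$ be the corresponding operator.

By Theorem~\ref{th:main}(a), the $Q^\eta$ are uniformly Lipschitz in $t$. Integrating $\cW_\eta[Q^\eta]\le R$ over $(a,b)$ gives
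\[
\big(Q^\eta(t,b)-Q^\eta(t,a+r)\big)\int_0^r\gamma_\eta\le R(b-a)\qquad\text{for }r>0 .
\]
So every sequence $\eta\to0$ has a subsequence along which $Q^\eta$ converges locally uniformly to a Lipschitz function $Q$ with $0\le Q_x\le R$. We fix such a limit and study it by the perturbed test function method \cite{Evans}.

\begin{lem}[Comparison with local sub- and supersolutions]\label{le:test}
Let $U$ and $U_t$ be Lipschitz on an open rectangle $O=J\times I\subset(0,\infty)\times\R$, with $p:=U_x\in[0,R]$. Consider the following two cases.
\begin{enumerate}
\item[(a)] $U_t+vf(p)\ge0$ a.e., and $D=Q-U$.
\item[(b)] $U_t+vf(p)\le0$ a.e., either $p\le s_*$ a.e.\ or $p\ge s_*$ a.e., and $D=U-Q$.
\end{enumerate}
There is $C$, independent of $U$ and $O$, such that $\phi_t\le C|\phi_x|$ at every local maximum of $D-\phi$ with $\phi\in C^1$.
\end{lem}

\begin{proof}
After shrinking $O$ and adding a quadratic term to $\phi$, we may assume that $D-\phi$ has a strict maximum over the compact set $\overline O$ at $(t_0,x_0)\in O$. Let $\ell$ be the Lipschitz constant of $U_t$. For a.e.\ $x$, the function $p(\cdot,x)$ is $\ell$-Lipschitz and the assumed inequalities hold for all $t$.

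\textbf{Removing a small set.} Fix $\eps\in(0,1)$. By Lusin's theorem there is a compact set $E\subset I$ of such points $x$ on which $x\mapsto p(\cdot,x)\in C(\overline J)$ is continuous, and such that $B=I\setminus E$ has measure less than $\eps^3$. Extend $p$ from $J\times E$ to a function $\hat p$ on $J\times\R$, affine in $x$ on the bounded gaps of $E$ and constant in $x$ on the unbounded ones. Then $\hat p$ is uniformly continuous and $\ell$-Lipschitz in $t$. Every point of $B$ is within $\eps^3$ of its neighbours in $E$. So in case (a), concavity gives
\begin{equation}\label{eq:gap}
\ov f(\hat p)\ge-U_t-\ell\eps^3\qquad\text{on }J\times B .
\end{equation}
Divide $\R$ into cells of length $\eta$. Call a cell \emph{heavy} if it meets $B$ in measure greater than $\eps\eta$. Let $A$ be the union of the heavy cells, and put $B'=B\setminus A$ and $\chi=(1-\eps\operatorname{dist}(\cdot,A)/\eta)^+$, with $\chi=0$ if $A$ is empty. There are at most $\eps^2/\eta$ heavy cells, so
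\begin{equation}\label{eq:small}
\int\chi\le2\eps,\qquad\int_0^\infty\gamma_\eta(z)\mathbf 1_{B'}(x+z)\dd z\le2(1+\gamma_0)\eps\quad\text{for all }x .
\end{equation}

\textbf{The corrected function.} In case (a) put $s_1=s_*$. In case (b) put $s_1=0$ if $p\le s_*$, and $s_1=R$ otherwise. Let $g=(1-\chi)\hat p+\chi s_1$. Define $p^\eta=g$ outside $B'$. On $B'$ put $p^\eta=Kg$ in case (a) and $p^\eta=0$ in case (b). Set
\[
U^\eta(t,x)=U(t,x_0)+\int_{x_0}^xp^\eta(t,z)\dd z .
\]
This function is $KR$-Lipschitz in $x$. By \eqref{eq:small}, $|U^\eta-U|+|U^\eta_t-U_t|=O(\eps)$ on $\overline O$, uniformly in $\eta$. Also,
\[
\limsup_{\eta\to0}\ \sup|\cW_\eta[U^\eta]-g|\le2KR(1+\gamma_0)\eps+R\int\gamma(z)\min\{1,\eps z\}\dd z,
\]
and the right side tends to zero with $\eps$.

In case (a) we have $vp^\eta V(g)\ge-U_t-\ell\eps^3$ a.e.\ in $O$. Indeed, $f(g)\ge f(\hat p)$ everywhere, $\hat p=p$ on $E$, and $g=s_*$ on $B\setminus B'$, while on $B'$ we use $Kv\ge\ov$ and \eqref{eq:gap}. In case (b) we have $vp^\eta V(g)\le-U_t$. Indeed, $f(g)\le f(p)$ on $E$, the left side vanishes on $B$, and $U_t\le0$.

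Now take $\eps_j\to0$, and take $\eta_j\to0$ sufficiently fast along the sequence defining $Q$. For suitable $\theta_j\to0$, the functions $U^j=U^{\eta_j}+\theta_jt$ are supersolutions in $O$ in case (a), and subsolutions in case (b), for the kernel $\gamma_{\eta_j}$. They converge to $U$ uniformly on $\overline O$.

\textbf{Conclusion.} Form $D^j$ from $Q^{\eta_j}$ and $U^j$. The maximum points $(t_j,x_j)$ of $D^j-\phi$ on $\overline O$ tend to $(t_0,x_0)$. In
\[
\cW_{\eta_j}[D^j](t_j,x_j)=\frac{\gamma_0}{\eta_j}\int\big(D^j(t_j,x_j+\eta_jz)-D^j(t_j,x_j)\big)\dd\mu(z),
\]
use maximality where $\eta_jz\le r$, with $r$ small. As the unit increments are uniformly bounded, the rest is at most $C_r\int_{z>r/\eta_j}z\dd\mu\to0$. Letting $r\to0$, we find that the upper limit of this expression is at most $|\phi_x(t_0,x_0)|$. The claim follows from Lemma~\ref{le:touch}(b), whose constant does not depend on the kernel.
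\end{proof}

\begin{theo}[Local limit for measurable $v$]\label{th:limit}
Let $\mathcal S$ be the set of Lipschitz functions $U$ on $[0,\infty)\times\R$ with
\[
U(0,\cdot)\ge Q_0,\qquad0\le U_x\le R,\qquad U_t+vf(U_x)\ge0\quad\text{a.e.}
\]
Then $\mathcal S$ has a least element $Q^*$, and $Q^\eta\to Q^*$ locally uniformly as $\eta\to0$. The densities thus converge weakly to $q^*=Q^*_x$, which solves
\begin{equation}\label{eq:limit}
q^*_t+\partial_x\min\big\{v(x)f(q^*),\ v_*(x)f_*\big\}=0,\qquad q^*(0,\cdot)=q_0 .
\end{equation}
\end{theo}

\begin{proof}
Let $Q$ be a limit as above. A function can be touched from above by a $C^1$ function at any point of differentiability. So in Lemma~\ref{le:test} we have $D_t\le C|D_x|$ wherever $D$ is differentiable.

Let $Q$ be differentiable at $(t_0,x_0)$, $t_0>0$, with $Q_x=s$ and $Q_t=-F_1$, and let $x_0$ be a Lebesgue point of $v$. We use functions $U=-At+\int_{x_0}^xp(z)\dd z$.

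Suppose that $v(x_0)f(s)<A<F_1$. Put $p=s$ where $vf(s)\le A$. Elsewhere put $p=0$ if $s\le s_*$, and $p=R$ otherwise. The first set has density one at $x_0$, so $U_x(t_0,x_0)=s$. In Lemma~\ref{le:test}(b) we get $D_x=0$ and $D_t=F_1-A>0$, which is impossible. Thus $-Q_t\le vf(Q_x)$ a.e., and $Q\in\mathcal S$.

It follows that $Q(t,x)-Q(t+h,x)\le hv(x)f_*$ for a.e.\ $x$. The left side is continuous in $x$, so $-Q_t\le v_*f_*$.

Suppose next that $F_1<A<\min\{v(x_0)f(s),v_*(x_0)f_*\}$. Put $p=s$ where $vf(s)\ge A$, and $p=s_*$ elsewhere. Lemma~\ref{le:test}(a) applies near $x_0$, with $D_x=0$ and $D_t=A-F_1>0$, which is again impossible. Hence $-Q_t=\min\{vf(Q_x),v_*f_*\}$ a.e., and $Q_x$ solves \eqref{eq:limit}.

Finally, let $U\in\mathcal S$ and $U^\tau(t,\cdot)=\tau^{-1}\int_t^{t+\tau}U$. By Jensen's inequality, $U^\tau$ satisfies the hypotheses of Lemma~\ref{le:test}(a). The penalization in the proof of Proposition~\ref{pr:ws} gives $Q-U^\tau\le\sup(Q_0-U^\tau(0,\cdot))\le\tau\operatorname{Lip}U$. So $Q$ is the least element of $\mathcal S$. In particular, it does not depend on the subsequence.
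\end{proof}

\begin{rem}[The selected solution]
If $v$ is continuous almost everywhere, for instance if $v\in BV_\loc$, then $v_*=v$ a.e.\ and \eqref{eq:limit} is $q_t+(vf(q))_x=0$. Every weak solution of this equation with values in $[0,R]$ and datum $q_0$ has its primitive in $\mathcal S$. Thus $q^*$ is the unique one that maximizes $\int_0^tvf(q)\dd s$ for all $t$ and a.e.\ $x$. Variational descriptions of this kind are familiar in traffic theory \cite{Dag}. For constant $v$, $q^*$ is the entropy solution \cite{KPhj}.
\end{rem}

\begin{rem}[The minimum in \eqref{eq:limit} is needed]
Let $v=1+\mathbf 1_C$, where $C$ is compact, nowhere dense and of positive measure, and let $Q_0=s_*x$. Then $v_*\equiv1$ and $s_*x-f_*t\in\mathcal S$. Since $-Q_t^*\le f_*$, this function is $Q^*$. So $q^*\equiv s_*$, which does not solve $q_t+(vf(q))_x=0$.
\end{rem}

\section{Conclusions and open problems}\label{sec:concl}

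For measurable $v$, the quantity in \eqref{eq:main} that obeys a maximum principle is the flux. It does not always keep the density bounded. It does exclude concentration, and it leads to a unique solution for all times and to the local limit. We have not resolved the following questions.
\textbf{1)} In the proof of Theorem~\ref{th:blow}, the large densities escape to $x=-\infty$. Is the solution always \emph{locally} bounded when $q_0\le R$?
\textbf{2)} The example has a large ratio $\ov/\uv$. Can blow-up occur for every ratio greater than one?
\textbf{3)} Does Theorem~\ref{th:main} extend to initial averages above the jam density, where vehicles may move backwards, beyond the cases of Theorem~\ref{th:bounded}?
\textbf{4)} When is the convergence in Theorem~\ref{th:limit} strong, and what is the limit if $f$ is not concave?

\end{document}
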